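# Subgraph counting along chains of strongly reachable vertices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Reidl and Sullivan on counting induced subgraphs with generalized colouring numbers. Given a counting dag $\vec C$ for an $h$-vertex pattern $H$ and an ordering $\mathbb G$ of a host graph $G$, the induced copies of $H$ in $G$ can be counted in time $O(\|\vec C\|\cdot h\operatorname{col}_h(\mathbb G)^{h-1}|G|)$. The same bound with $\operatorname{wcol}_h$ follows at once. A dag of size $O(2^{h^2})$ always exists, so the running time is linear on classes of bounded expansion.

The proof consists of two double-counting identities and one observation: the only tuples of host vertices that need to be examined are those in which each vertex is strongly reachable from the next.

## 1 Introduction

We want to know how many vertex sets of a *host* graph $G$ induce a copy of a *pattern* graph $H$ on $h$ vertices. With $h$ as the parameter, this is $\#\mathrm W[1]$-hard already for cliques [3]. For hosts from a class of bounded expansion it can be done in linear time. Nešetřil and Ossona de Mendez [9] proved this with low treedepth colourings, while Kazana and Segoufin [5] and Dvořák and Tůma [2] work with augmentations of the host.

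Reidl and Sullivan [11] showed that a good vertex ordering $\mathbb G$ of the host is enough. They compile $H$ into a *counting dag* $\vec C$ of size at most $4^{h^2}$, which they evaluate in time

$$O(\|\vec C\|\cdot h\operatorname{wcol}_h(\mathbb G)^{h-1}|G|)\qquad\text{or}\qquad O(\|\vec C\|\cdot h\operatorname{col}_h(\mathbb G)^{h-1}|G|).$$

With a known algorithm for finding the ordering, this gives the total times $O(4^{h^2}h(\operatorname{wcol}_h(G)+1)^{h^3}|G|)$ and $O(4^{h^2}h\operatorname{col}_h(G)^{h^2}|G|)$ on classes of bounded expansion. Their proof develops a calculus of embeddings between tree ordered graphs, corrects for automorphisms, and characterizes the ways in which two partial matches can clash. It treats weak and strong reachability separately. We know of no other proof of these bounds.

Here we obtain all four bounds from one short argument. Fix the first few vertices of a copy and look at the rest. If the rest is connected, we sum over its first vertex. If it is not, we split it in two, multiply the counts and subtract the clashes. Throughout, every component of the rest has a neighbour in the last fixed vertex. This forces each fixed vertex to be strongly reachable from the next, and there are only linearly many such tuples.

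The scheme of stems, pieces, defects and counting dags is due to Reidl and Sullivan. Our product identity is a rooted form of the classical covering identity known as Kocay's lemma [7], whose induced version Patel and Regts [10] use for hosts of bounded degree. The reachability observation is a bounded-length form of a standard fact about sparse matrices: a vertex and its parent in the elimination tree are adjacent in the fill-in graph [8]. Our contribution is the invariant that joins these ideas.

Section 2 fixes notation. Section 3 proves the two identities, and Section 4 turns them into an algorithm. Section 5 compares the two proofs.

## 2 Preliminaries

### Ordered graphs and reachability

An *ordered graph* $\mathbb G$ is a graph $G$ with a linear order $<$ on its vertices. A vertex set lies *after* a tuple $\bar y$ if each of its vertices is larger than every entry of $\bar y$.

Let $u<v$. We call $u$ *strongly $r$-reachable* from $v$ if the two are joined by a path of length at most $r$ whose inner vertices are larger than $v$. We call $u$ *weakly $r$-reachable* from $v$ if there is such a path whose inner vertices are larger than $u$. Write $S^r(v)$ and $W^r(v)$ for the sets of these vertices $u$. The colouring numbers of Kierstead and Yang [6] are

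$$\operatorname{col}_r(\mathbb G)=1+\max_v|S^r(v)|,\qquad \operatorname{wcol}_r(\mathbb G)=1+\max_v|W^r(v)|.$$

Their minima over all orderings are $\operatorname{col}_r(G)$ and $\operatorname{wcol}_r(G)$. Since $S^r(v)\subseteq W^r(v)$, we have $\operatorname{col}_r\le\operatorname{wcol}_r$.

### Bounded expansion

A class has *bounded expansion* if and only if $\operatorname{col}_r$ is bounded on it for every $r$ [13]. The following result is needed only when no ordering is supplied, and [11] uses it for the same purpose.

**Proposition 1** (Dvořák [1]). *For every class of bounded expansion and every $r\ge1$, there is a linear-time algorithm that, given a graph $G$ from the class, finds an ordering with $\operatorname{col}_r(\mathbb G)\le\operatorname{col}_r(G)^r$.*

More precisely, his algorithm finds an ordering of minimum $r$-admissibility $a$, and he shows that $a<\operatorname{col}_r(G)$ and $\operatorname{col}_r(\mathbb G)\le a^r+1$.

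### Conventions

We fix an ordered host $\mathbb G$ on $n$ vertices, given by adjacency lists, and a pattern $H$ on $h\ge2$ vertices. The pattern need not be connected. We abbreviate

$$S(v):=S^{h-1}(v),\qquad c:=\operatorname{col}_{h-1}(\mathbb G)\le\operatorname{col}_h(\mathbb G)\le\operatorname{wcol}_h(\mathbb G).$$

Arithmetic on counters, which have $O(h\log n)$ bits, takes unit time.

## 3 Pattern decomposition

We first describe the tuples of host vertices at which we count, and then the graphs that we count there.

**Definition 1** (Chain). A *chain* is a tuple $\bar y=y_1\dots y_k$ of host vertices with $0\le k\le h$ and $y_i\in S(y_{i+1})$ for all $i<k$.

Chains are increasing, and every prefix of a chain is a chain. Choosing the entries from last to first shows that the number of non-empty chains is at most

$$n\sum_{j=0}^{h-1}(c-1)^j\le c^{h-1}n.$$

**Definition 2** (Stemmed graph). A *stemmed graph* is a graph $F$ with a tuple $\bar x=x_1\dots x_k$ of distinct vertices, its *stem*. The graph $F-\bar x$ is its *body*. Isomorphisms must map stem to stem, entry by entry. We call $F$ *anchored* if $|F|\le h$ and either $k=0$ or every component of the body contains a neighbour of $x_k$.

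For a graph $D$, a tuple $\bar x$ and a vertex set $X$ disjoint from it, $D[\bar x,X]$ denotes the subgraph induced by $\bar x$ and $X$, with stem $\bar x$.

**Definition 3** (Count). For a stemmed graph $F$ and a chain $\bar y$ as long as its stem, let

$$\#(F,\bar y):=\bigl|\{X\subseteq V(G) : X\text{ lies after }\bar y\text{ and }G[\bar y,X]\simeq F\}\bigr|.$$

With the empty stem, $H$ is anchored and $\#(H,\varnothing)$ is the number we seek. If the body of $F$ is empty, then $\#(F,\bar y)$ is $1$ or $0$ according to whether $\bar y$ induces $F$. Two cases remain.

### Connected bodies

Let $F^+$ be the set of stemmed graphs, up to isomorphism, that arise from $F$ by appending one body vertex to the stem.

**Lemma 1.** *Let $F$ be anchored, with a non-empty connected body. Then every member of $F^+$ is anchored, and*

$$\#(F,\bar y)=\sum_{F'\in F^+}\ \sum_{z\,:\,\bar yz\text{ is a chain}}\#(F',\bar yz).\tag{1}$$

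*Proof.* If we delete a vertex $u$ from a connected graph, every remaining component contains a neighbour of $u$. Hence the members of $F^+$ are anchored.

A set $X$ is counted on the left if and only if its first vertex $z$ lies after $\bar y$ and $G[\bar yz,X-z]$ is isomorphic to a member of $F^+$. So it suffices to show that $\bar yz$ is a chain for each such $X$. This is clear if $\bar y$ is empty. Otherwise, $G[X]$ is connected and contains a neighbour of the last entry $y_k$ of $\bar y$. Thus there is a path from $z$ to $y_k$ with all inner vertices in $X-z$. These vertices are larger than $z$, and the path has length at most $|X|\le h-1$. Therefore $y_k\in S(z)$. ∎

### Disconnected bodies

Suppose the body of $F$ is disconnected. Divide its components into two non-empty groups. Each group, together with the stem, induces a stemmed graph. We call these two graphs the *pieces* $F_1$ and $F_2$.

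**Definition 4** (Cover, defect). A *cover* of a stemmed graph $D$ with stem $\bar x$ is a pair of sets $(X_1,X_2)$ whose union is the vertex set of the body, with $D[\bar x,X_i]\simeq F_i$ for $i=1,2$. Let $\gamma(D)$ be the number of covers. A *defect* is a stemmed graph $D\not\simeq F$ with $\gamma(D)>0$, taken up to isomorphism.

Note that $\gamma(F)>0$.

**Lemma 2.** *Let $F$ be anchored, with a disconnected body. Then its pieces and defects are anchored. Their bodies have no more vertices and strictly fewer components than that of $F$, and*

$$\gamma(F)\,\#(F,\bar y)=\#(F_1,\bar y)\,\#(F_2,\bar y)-\sum_{D\text{ defect}}\gamma(D)\,\#(D,\bar y).\tag{2}$$

*Proof.* The product counts the pairs $(X_1,X_2)$ of sets after $\bar y$ with $G[\bar y,X_i]\simeq F_i$. A set $X$ after $\bar y$ is the union of exactly $\gamma(G[\bar y,X])$ such pairs. Grouping the pairs by the isomorphism type of $G[\bar y,X_1\cup X_2]$ gives (2).

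The claims about the pieces are immediate. Let $(X_1,X_2)$ be a cover of a defect $D$. The body of $D$ has at most $|X_1|+|X_2|$ vertices, which is the size of the body of $F$. Each of its components contains a component of $D[X_1]$ or $D[X_2]$, so $D$ is anchored. Finally, $X_1$ and $X_2$ intersect or are joined by an edge, since otherwise $D\simeq F$. Hence a component of $D[X_1]$ and one of $D[X_2]$ merge, and the body of $D$ has fewer components than that of $F$. ∎

For example, let $F$ be the path on three vertices with its middle vertex as the stem. Both pieces are edges, and the defects are the edge and the triangle. If $y$ has $d$ larger neighbours, which span $t$ edges, then (2) reads $2\,\#(F,y)=d^2-d-2t$.

## 4 The algorithm

We apply the two lemmas until all bodies are empty, and then evaluate the resulting equations at all chains.

### Listing the chains

**Lemma 3.** *The chains can be listed in time $O(h\,c^{h-1}n)$. Each chain $\bar yz$ is listed after $\bar y$, with a pointer to $\bar y$ and a record of which entries of $\bar y$ are adjacent to $z$.*

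*Proof.* We first compute the sets $S(v)$. For $h=2$ they are the sets of smaller neighbours. For $h\ge3$ we use the fill-in procedure of [12], keeping track of lengths.

For $u<v$, let $d(v,u)$ be the least length of a $v$–$u$ path whose inner vertices are larger than $v$, or $\infty$ if there is none. Then $d(v,u)=1$ for adjacent vertices, and otherwise

$$d(v,u)=\min_{w>v}\bigl(d(w,v)+d(w,u)\bigr).$$

Indeed, "$\le$" follows by concatenating two paths, and "$\ge$" by cutting a shortest path at its smallest inner vertex.

Give each vertex $v$ a list, initially containing $(u,1)$ for each smaller neighbour $u$. Process the vertices $w$ from last to first. Using a reusable array, keep only the least value for each vertex in the list of $w$. By the formula and induction, this yields $S(w)$ with the values $d(w,\cdot)$. Then, for all $u<v$ in $S(w)$ with $\ell:=d(w,v)+d(w,u)\le h-1$, add $(u,\ell)$ to the list of $v$. Each vertex creates $O(c^2)$ entries, so the total time is $O(c^2n)\subseteq O(c^{h-1}n)$.

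Now process the vertices $z$ from first to last, storing with each the chains of length less than $h$ that end in it. The chains ending in $z$ are $z$ itself and the tuples $\bar yz$ with $\bar y$ stored at a vertex of $S(z)$. After marking the smaller neighbours of $z$ in an array, we can create each of these chains with its record in time $O(h)$. ∎

### The counting dag

Start from $H$ with the empty stem. Give each node with a non-empty body its equation (1) or (2), and an arc to each stemmed graph on the right-hand side. Isomorphic nodes are identified, and the pieces may be chosen arbitrarily. The result is a *counting dag* $\vec C$ for $H$. Its *leaves* are the nodes with empty body, and $\|\vec C\|$ is its number of nodes and arcs.

By Lemmas 1 and 2, all nodes are anchored. There are no cycles, because the pair (number of body vertices, number of body components) decreases lexicographically along every arc.

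**Lemma 4.** *We have $\|\vec C\|=O(2^{h^2})$, and a counting dag can be built from $H$ in time $O(3^{h^2})$.*

*Proof.* A node is described by a graph on $\{1,\dots,m\}$ with $1\le m\le h$ and a stem length. There are at most $\nu:=2(h+1)2^{\binom h2}$ such descriptions, so $\|\vec C\|\le\nu^2=O(2^{h^2})$. To find isomorphisms, arcs and coefficients, we try at most $3^h$ candidate covers and $O(h!)$ bijections per cover for each pair of descriptions. This takes time $2^{h^2+O(h\log h)}=O(3^{h^2})$. ∎

### Evaluating the dag

**Theorem 1.** *Given $\mathbb G$ and a counting dag $\vec C$ for $H$ with $a$ arcs and $b$ leaves, the induced copies of $H$ in $G$ can be counted in time $O((a+hb)\,c^{h-1}n)$. In particular, the time is*

$$O(\|\vec C\|\cdot h\operatorname{col}_h(\mathbb G)^{h-1}n)\subseteq O(\|\vec C\|\cdot h\operatorname{wcol}_h(\mathbb G)^{h-1}n).$$

*Proof.* List the chains by Lemma 3. Working upwards from the leaves, we fill for each node $F$ an array with the values $\#(F,\bar y)$, indexed by chains.

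- *Empty body.* In one pass we determine which chains induce the corresponding prefix of the stem of $F$. A chain $\bar yz$ does so if and only if $\bar y$ does and the recorded neighbours of $z$ are the right ones. This costs $O(h)$ per chain.
- *Connected body.* For each $F'\in F^+$ and each chain $\bar yz$ as long as the stem of $F'$, add $\#(F',\bar yz)$ to the entry of $\bar y$. This evaluates (1) at a cost of $O(1)$ per arc and chain.
- *Disconnected body.* Evaluate (2) entry by entry and divide by $\gamma(F)$. This again costs $O(1)$ per arc and chain.

All entries are correct by Lemmas 1 and 2, and we return $\#(H,\varnothing)$. There are $O(c^{h-1}n)$ chains, which gives the bound. ∎

Lemma 4 and Proposition 1, which gives $c\le\operatorname{col}_h(G)^h$, now remove the dag and the ordering from the input.

**Corollary 1.** *On every class of bounded expansion, the induced copies of $H$ in $G$ can be counted in linear time. After the ordering step of Proposition 1, the time is*

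$$O\bigl(3^{h^2}+2^{h^2}h\operatorname{col}_h(G)^{h(h-1)}n\bigr).$$

*This is within both $O(4^{h^2}h\operatorname{col}_h(G)^{h^2}n)$ and $O(4^{h^2}h(\operatorname{wcol}_h(G)+1)^{h^3}n)$.*

The constant in the ordering step depends on the class and on $h$. The bounds of [11] absorb this same step.

### Tree ordered counting dags

The nodes of the dags in [11] also carry a tree order. Nothing above needs it, but we check that Theorem 1 holds for those dags too, with their own size in the bound.

An *elimination forest* of a graph is obtained by choosing a root in each component, deleting it and recursing. An ordered graph has a canonical one, in which the first vertex is always chosen. Equip each body with an elimination forest, give $G[\bar y,X]$ the canonical forest of $G[X]$, and require isomorphisms to preserve forests. The number of copies of $H$ is then the sum of the counts of its non-isomorphic forests.

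Lemma 1 still holds, and $F^+$ now has a single member, obtained by moving the root to the stem.

For Lemma 2, note that every connected subset of a body has a member that is an ancestor of all the others, namely the one deleted first. Choosing these members as roots defines the forest of $D[\bar x,X_i]$. In a canonical forest this member is the first vertex of the subset, so subsets inherit their own canonical forests. Hence $X$ is again the union of exactly $\gamma(G[\bar y,X])$ pairs. For disjoint non-adjacent sets, the forest of the union is the union of the forests. The proofs of Lemma 2 and Theorem 1 therefore apply unchanged.

Now read the stem as a path above the forest. The forests of a connected pattern are then the pattern relaxations of [11], and our pieces and defects are theirs. The only difference is that their stems are always maximal, whereas we extend a stem one vertex at a time. If we choose the pieces as in one of their dags $\vec C$, each of our nodes is thus a node of $\vec C$ with its stem cut to a prefix. We get no new leaves and at most $h$ extra arcs per node of $\vec C$. So $a+hb=O(h\|\vec C\|)$, and Theorem 1 gives the claimed time.

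> **Note.** We take the weights, which depend only on $H$, from (2). Rewritten for embeddings, (2) divides the term of a defect by its number of automorphisms, where Lemma 6 in the arXiv version of [11] has the square of that number. Splitting a three-leaf star into stars with two leaves and one leaf gives $d(d-1)\cdot d=d(d-1)(d-2)+2\,d(d-1)$, which confirms the first power.

## 5 Discussion

The proof is short for three reasons.

First, it counts vertex sets and defines the coefficients as numbers of covers. This replaces the lemmas of [11] on relaxations, automorphisms and the generation of defects by the double count in Lemma 2.

Second, it relates each stem vertex only to the next one. The path that witnesses this lies in the body currently being counted, so the rest of the pattern plays no role. As a result, every table entry is an exact count, the "hints" of [11] are not needed, and one algorithm gives both the weak and the strong bound.

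Third, the empty stem is an ordinary case, so disconnected patterns need no separate treatment.

Theorem 1 assumes nothing about the host. In a nowhere dense class, for all $r$ and $\varepsilon>0$, an ordering with $\operatorname{wcol}_r(\mathbb G)=O(n^\varepsilon)$ can be found in time $O(n^{1+\varepsilon})$ [4]. The almost linear running time stated for these classes in the journal version of [11] therefore follows as well. We have not implemented the algorithm and make no claim about its speed in practice.
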